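\documentclass[11pt,leqno]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\epsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\E}{\mathbb E_0}
\newcommand{\Pz}{\mathbb P_0}
\newcommand{\Lik}{\mathcal L}

\title{Posterior contraction in high dimensional linear Hawkes processes:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Rousseau, Rivoirard and Sulem on posterior contraction in $L_1$ norm for sparse high dimensional linear Hawkes processes. The main observation is that the immigrants without offspring form a Poisson process independent of all other events. This replaces the coupling and ergodicity arguments of the original proof, while an identity between likelihood ratios replaces its tests. The rate improves as well: the cost of passing from the empirical $L_1$ loss to the $L_1$ norm on the parameters is linear in the sparsity instead of exponential.
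\end{abstract}

\section{Introduction}\label{sec:intro}

Hawkes processes model streams of events in which each event makes later ones more likely, spike trains of neurons being a standard example. The linear Hawkes process $N=(N^1,\dots,N^K)$ with memory $A>0$ has intensities
\begin{equation}\label{intensity}
\lambda^{(k)}_t(f_k)=\nu_k+\sum_{\ell=1}^K\int_{t-A}^{t^-}h_{\ell k}(t-s)\,dN^\ell_s,\qquad f_k=(\nu_k,h_{\ell k},\ell\le K),
\end{equation}
for $k\in[K]=\{1,\dots,K\}$, with background rates $\nu_k>0$ and interaction functions $h_{\ell k}\ge0$. One wants to recover the true parameter $f^0$ from an observation up to time $T$. When $K$ is large, it is usual to assume that each component is excited by at most $s_0$ components.

Penalized least squares estimators for large $K$ are studied in \cite{bacry,cai}, and posterior contraction for fixed $K$ in \cite{donnet,sulem,duverger}. Rousseau, Rivoirard and Sulem \cite{RRS} obtained the first posterior contraction rates for growing $K$. They first derive a rate $v_T$ for the empirical $L_1$ distance between intensities. Their main theorem then gives the rate
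\begin{equation}\label{oldrate}
e^{6AC_0L_T}(\log T+\log K)\,v_T
\end{equation}
for the $L_1$ norm on $f_k$. Here $C_0$ bounds the mean intensities, and $L_T\lesssim\log T$ is the number of non zero interactions that the prior effectively allows. They leave open whether the exponential factor is necessary.

We prove both results from two textbook facts, the exponential supermartingale and the cluster representation (Theorems \ref{th:d1T} and \ref{th:L1}). The factor in front of $v_T$ in \eqref{oldrate} becomes $L_T$. The reason is that every component $N^\ell$ contains a Poisson process, formed by its childless immigrants, whose rate is bounded below and which is independent of the rest of $N$. Inserting one such point in a time window shifts the difference of two intensities by a translate of $h_{\ell k}-h^0_{\ell k}$ and changes nothing else. With or without that point, therefore, the difference is large. No other component has to be silent in the window, and it is this requirement that is exponentially costly in \cite{RRS}.

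Corollary \ref{cor:RRS} recovers the statements of \cite{RRS}. One point needs care when $s_0\to\infty$: the prior mass condition printed in \cite{RRS} is then weaker than the one used in its proof. We cover the condition used in the proof in all cases. We also cover the printed condition, except in one regime of unbounded $s_0$, where we show that the printed statement can fail (Proposition \ref{prop:counter}).

\section{Bayesian inference for high dimensional Hawkes processes}

\subsection{The model}

The process $N$ is stationary with parameter $f^0$ and law $\Pz$, and is observed on $[-A,T]$. Interaction functions vanish outside $(0,A]$. We write $\rho^0_{\ell k}=\|h^0_{\ell k}\|_1$ and $\lambda^{0,k}=\lambda^{(k)}(f^0_k)$. The quantities $K$, $s_0$ and $f^0$ may depend on $T$. Constants, including those implied by $\lesssim$ and $O_P$, depend on none of them, and $T$ is taken large enough. The hypotheses are those of \cite{RRS}.

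\begin{hypothesis}\label{H1}
There are constants $c\in(0,1)$, $R_\infty$ and $R_1$ such that, for all $n\ge1$, the row sums of $(\rho^0)^n$ are at most $R_\infty c^n$ and its column sums are at most $R_1c^n$.
\end{hypothesis}

\begin{hypothesis}\label{H2}
The sets $S_0(k)=\{\ell:\rho^0_{\ell k}>0\}$ have at most $s_0$ elements, where $s_0\ge1$.
\end{hypothesis}

\begin{hypothesis}\label{H3}
There are positive constants $c_0,c_1,\bar h_0$ such that $c_0\le\nu^0_k\le c_1$ and $\|h^0_{\ell k}\|_\infty\le\bar h_0$ for all $\ell,k$.
\end{hypothesis}

The two facts that we use are the following.

\emph{Exponential supermartingale} \cite[Chapter VI, Theorem T2]{bremaud}. If $\mu^1,\dots,\mu^K$ are positive predictable processes, almost surely integrable on a bounded interval $I$, then
\begin{equation}\label{supermart}
\E\exp\Big(\sum_j\int_I\log\frac{\mu^j_t}{\lambda^{0,j}_t}\,dN^j_t-\sum_j\int_I(\mu^j_t-\lambda^{0,j}_t)\,dt\Big)\le1 .
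\end{equation}

\emph{Cluster representation} (\cite{hawkes}; see \cite[Section 5.1]{hansen} for several types). Immigrants of type $\ell$ arrive as independent Poisson processes of rates $\nu^0_\ell$. Independently, every individual of type $\ell$ born at time $s$ has children of type $j$ according to a Poisson process of intensity $h^0_{\ell j}(\cdot-s)$. The birth times of all individuals, sorted by type, have the law of $N$.

We first bound the number of events. Estimates of this kind are obtained in \cite{leblanc} from branching processes; here \eqref{supermart} suffices.

\begin{lemma}\label{lem:counts}
Under Hypotheses \ref{H1} and \ref{H3} there are constants $\theta,B_0,C>0$ such that $\E e^{\theta N^\ell[-B,0]}\le e^{CB}$ for all $\ell\in[K]$ and $B\ge B_0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:counts}]
Let $a=c^{-1/4}$, $B_0=A/\log a$, and let $e_\ell$ be the $\ell$th basis vector of $\mathbb R^K$. Put $u=\eta\sum_{n\ge0}(a^2\rho^0)^ne_\ell$, so that $a^2\rho^0u=u-\eta e_\ell$. By the bound on column sums, a small enough constant $\eta>0$ gives $\sum_ju_j\le\log a$.

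Let $w(t)=e^{t/B}$ and $n_j=\int_{-\infty}^0w\,dN^j$, which has finite mean. Apply \eqref{supermart} to $\mu^j=e^{u_jw}\lambda^{0,j}$ on $[-b,0]$ and let $b\to\infty$. By Fatou's lemma,
\[
\E\exp\Big(\sum_ju_jn_j-V\Big)\le1,\qquad V=\sum_j\int_{-\infty}^0(e^{u_jw}-1)\lambda^{0,j}\,dt .
\]
For $t\le0$ we have $e^{u_jw}-1\le au_jw$. Since $e^{A/B}\le a$, we also have $\int_{-\infty}^0w\lambda^{0,j}dt\le c_1B+a\sum_i\rho^0_{ij}n_i$. Hence
\[
V\le ac_1B\log a+\sum_in_i(a^2\rho^0u)_i=ac_1B\log a+\sum_iu_in_i-\eta n_\ell .
\]
Thus $\E e^{\eta n_\ell}\le e^{ac_1B\log a}$, and $n_\ell\ge N^\ell[-B,0]/e$.
\end{proof}

By stationarity and Markov's inequality, it follows that for a large enough constant $C_1\ge1$,
\begin{equation}\label{Omega}
\max_\ell\E\big[N^\ell[-A,A]^2\big]\lesssim1,\qquad
\Pz(\Omega_T^c)\le Ke^{-T},\quad\text{where }\ \Omega_T=\Big\{\max_\ell N^\ell[-A,T]\le C_1T\Big\}.
\end{equation}

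\subsection{Prior and posterior}

As in \cite{RRS}, the $f_k$ are independent under the prior. They are then independent under the posterior. We therefore fix $k$ and drop it from the notation, writing $f=(\nu,h_1,\dots,h_K)$, $f^0$, $\lambda(f)$, $\lambda^0$ and $S_0$. The parameter set is $\mathcal F=(0,\infty)\times\mathcal H^K$, where $\mathcal H=\{h\ge0:\int_0^Ah<1\}$.

\begin{definition}[Model selection prior]
Under a model selection prior $\Pi$, the rate $\nu$ has a fixed positive continuous density $\pi_\nu$ on $(0,\infty)$. Independently, a set $S\subset[K]$ is drawn from $\Pi_S$, the functions $h_\ell$, $\ell\in S$, are drawn independently from a law $\Pi_h$ on $\mathcal H$, and $h_\ell=0$ for $\ell\notin S$.
\end{definition}

For a positive predictable process $\mu$, integrable on $[0,T]$, set
\[
\Lik(\mu)=\exp\Big(\int_0^T\log\frac{\mu_t}{\lambda^0_t}\,dN^k_t-\int_0^T(\mu_t-\lambda^0_t)\,dt\Big).
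\]
By \eqref{supermart}, $\E\Lik(\mu)\le1$. The posterior distribution is
\[
\Pi(B\,|\,N)=\frac1{D_T}\int_B\Lik(\lambda(f))\,d\Pi(f),\qquad D_T=\int_{\mathcal F}\Lik(\lambda(f))\,d\Pi(f).
\]
The two losses are
\[
d_{1,T}(f,f')=\frac1T\int_0^T|\lambda_t(f)-\lambda_t(f')|\,dt,\qquad
\|f-f'\|_1=|\nu-\nu'|+\sum_\ell\|h_\ell-h'_\ell\|_1 .
\]
On $\Omega_T$, integrating \eqref{intensity} gives, for all $f,f'$,
\begin{equation}\label{lipschitz}
d_{1,T}(f,f')\le C_1\|f-f'\|_1,\qquad\frac1T\int_0^T\lambda^0_t\,dt\le C_2:=c_1+C_1R_1 .
\end{equation}

\subsection{Posterior contraction in $d_{1,T}$}

We write $\mathcal N(u,\mathcal H_T,\|\cdot\|_1)$ for the logarithm of the number of $L_1$ balls of radius $u$ needed to cover $\mathcal H_T$.

\begin{theorem}\label{th:d1T}
Assume Hypotheses \ref{H1}--\ref{H3} and let $\Pi$ be a model selection prior. Suppose that there are sequences $\e_T$, $b_T$, $L_T\ge s_0$ and $M_T\to\infty$, with $T\e_T^2\ge\log T$ and $b_T\ge s_0^2T\e_T^2$, sets $\mathcal H_T\subset\mathcal H$, and constants $\kappa,\zeta>0$ such that
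\begin{itemize}
\item[(i)] $\Pi_S(S=S_0)\prod_{\ell\in S_0}\Pi_h(\|h-h^0_\ell\|_2\le\e_T)\ge e^{-\kappa b_T}$;
\item[(ii)] $\mathcal N(\zeta\e_T/\sqrt{L_T},\mathcal H_T,\|\cdot\|_1)\le T\e_T^2$ and $\Pi_h(\mathcal H_T^c)\le e^{-M_Tb_T}$;
\item[(iii)] $\Pi_S(|S|>L_T)\lesssim e^{-M_Tb_T}$.
\end{itemize}
Suppose also that
\begin{equation}\label{rT}
r_T:=\Big(\frac{b_T}T+L_T\e_T^2+\frac{L_T\log K}T\Big)^{1/2}=o(1).
\end{equation}
Then, for every $M'_T\to\infty$,
\[
\E\,\Pi\big(d_{1,T}(f,f^0)>M'_Tr_T\,\big|\,N\big)=o(1).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:d1T}]
Write $r=r_T$. Decreasing $M'_T$ if necessary, we assume $M'_Tr\le1$. By \eqref{rT}, $\log K=o(T)$, so $\Pz(\Omega_T)\to1$. Posterior probabilities are bounded, so it is enough to prove convergence in probability.

\medskip\noindent\emph{Step 1: the denominator.}
Let $\mathcal B$ be the set of $f$ such that $0\le\nu-\nu^0\le\e_T$, $\|h_\ell-h^0_\ell\|_2\le\e_T$ for $\ell\in S_0$, and $h_\ell=0$ for $\ell\notin S_0$. By (i), $-\log\Pi(\mathcal B)\lesssim b_T+\log(1/\e_T)\lesssim b_T$.

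Let $f\in\mathcal B$ and $\lambda=\lambda(f)$, so that $\lambda\ge c_0$. By the definition of $\Lik$ and $\log x\le x$,
\begin{equation}\label{reverse}
-\log\Lik(\lambda)=\log\Lik\Big(\frac{(\lambda^0)^2}{\lambda}\Big)+\int_0^T\frac{(\lambda-\lambda^0)^2}{\lambda}\,dt
\le\Lik\Big(\frac{(\lambda^0)^2}{\lambda}\Big)+\frac1{c_0}\int_0^T(\lambda-\lambda^0)^2dt .
\end{equation}
The triangle inequality in $L_2[0,A]$, applied event by event, gives
\[
\|\lambda-\lambda^0\|_{L_2[0,A]}\le\e_T\Big(\sqrt A+\sum_{\ell\in S_0}N^\ell[-A,A]\Big).
\]
By \eqref{Omega} and stationarity, the right side of \eqref{reverse}, which is nonnegative, has mean $\lesssim1+s_0^2T\e_T^2\lesssim b_T$. Jensen's inequality for $\Pi(\cdot\,|\,\mathcal B)$ and Markov's inequality now give
\begin{equation}\label{denominator}
-\log D_T\le-\log\Pi(\mathcal B)-\int\log\Lik(\lambda(f))\,d\Pi(f\,|\,\mathcal B)\le O_P(b_T).
\end{equation}

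\medskip\noindent\emph{Step 2: the sieve and a net.}
Let $\mathcal F_T$ be the set of $f$ with at most $L_T$ non zero functions $h_\ell$, all in $\mathcal H_T$. By (ii) and (iii), $\Pi(\mathcal F_T^c)\lesssim L_Te^{-M_Tb_T}$, and $L_T\le T\le e^{b_T}$. Since $\E\Lik(\lambda(f))\le1$, Markov's inequality and \eqref{denominator} give
\[
\Pi(\mathcal F_T^c\,|\,N)\le e^{-M_Tb_T+O_P(b_T)}=o_P(1).
\]
Cover $\mathcal H_T$ as in (ii), doubling the radius so that the centres lie in $\mathcal H_T$. For $f\in\mathcal F_T$ with $\nu\le C_2+1$, round $\nu$ up to a multiple of $r$ and replace each non zero $h_\ell$ by a nearest centre. This moves $f$ by at most $r+2\zeta\sqrt{L_T}\e_T\le(1+2\zeta)r$ in $\|\cdot\|_1$. The results form a deterministic set $G_T\subset\mathcal F$ with
\begin{equation}\label{net}
|G_T|\le T\big(1+Ke^{T\e_T^2}\big)^{L_T}\le e^{O(Tr^2)} .
\end{equation}

\medskip\noindent\emph{Step 3: the numerator.}
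Let $\mathcal S_T$ consist of the constant $1$ and the predictable processes $\sigma^g=\operatorname{sign}(\lambda(g)-\lambda^0)$, $g\in G_T$. Put
\[
\Delta(f)=\max_{\sigma\in\mathcal S_T}\frac1T\int_0^T\sigma_t\big(\lambda_t(f)-\lambda^0_t\big)\,dt .
\]
For $\sigma\in\mathcal S_T$ and $\lambda=\lambda(f)$ we have the identity
\begin{equation}\label{identity}
\Lik(\lambda)\,e^{r\int_0^T\sigma(\lambda-\lambda^0)dt}
=\Lik\big((1-r\sigma)\lambda\big)\,\Lik\Big(\frac{\lambda^0}{1-r\sigma}\Big)\exp\Big(\int_0^T\frac{r^2\sigma^2\lambda^0}{1-r\sigma}\,dt\Big).
\end{equation}
Indeed, after taking logarithms, both sides have $dN^k$-integrand $\log(\lambda/\lambda^0)$ and $dt$-integrand $-(1-r\sigma)(\lambda-\lambda^0)$. Since $r\le1/2$, the last factor is at most $e^{2C_2Tr^2}$ on $\Omega_T$. Summing over $\sigma$ and integrating over $f$, we get on $\Omega_T$
\[
\int\Lik(\lambda(f))\,e^{Tr\Delta(f)}d\Pi\le e^{2C_2Tr^2}
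\Big(\sum_\sigma\int\Lik\big((1-r\sigma)\lambda(f)\big)\,d\Pi\Big)\Big(\sum_\sigma\Lik\Big(\frac{\lambda^0}{1-r\sigma}\Big)\Big).
\]
Each of the two sums has mean at most $|G_T|+1$, so the right side is at most $e^{O_P(Tr^2)}$. With \eqref{denominator} and $b_T\le Tr^2$, this yields
\[
\Pi(\Delta(f)>M'_Tr\,|\,N)\le e^{-M'_TTr^2+O_P(Tr^2)}=o_P(1).
\]

\medskip\noindent\emph{Step 4: conclusion.}
The set $\mathcal C_T=\{f\in\mathcal F_T:\Delta(f)\le M'_Tr\}$ thus has posterior probability $1-o_P(1)$. Work on $\Omega_T$ and let $f\in\mathcal C_T$. The choice $\sigma=1$ shows that $\nu\le C_2+1$, so $f$ has a rounding $g\in G_T$. The choice $\sigma=\sigma^g$ gives
\[
d_{1,T}(g,f^0)=\frac1T\int_0^T\sigma^g\big(\lambda(g)-\lambda^0\big)\,dt\le\Delta(f)+d_{1,T}(f,g).
\]
By \eqref{lipschitz} we conclude that
\begin{equation}\label{outcome}
\|f-g\|_1\lesssim r,\qquad d_{1,T}(g,f^0)\le2M'_Tr,\qquad d_{1,T}(f,f^0)\le2M'_Tr .
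\end{equation}
Since $M'_T\to\infty$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Posterior contraction in $L_1$}

No further assumption is needed for the direct loss.

\begin{theorem}\label{th:L1}
Under the assumptions of Theorem \ref{th:d1T}, for every $M'_T\to\infty$,
\[
\E\,\Pi\big(\|f-f^0\|_1>M'_TL_Tr_T\,\big|\,N\big)=o(1).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:L1}]
We keep the notation of the previous proof. The childless immigrants enter through Lemma \ref{lem:childless}. It gives a constant $\gamma>0$ such that, for each fixed $g=(\nu^g,h^g_1,\dots,h^g_K)\in\mathcal F$ and each $\ell$,
\[
\gamma\|h^g_\ell-h^0_\ell\|_1\le d_{1,T}(g,f^0)\qquad\text{with probability at least }1-e^{-\gamma T}.
\]
By \eqref{net} and \eqref{rT}, $K|G_T|=e^{o(T)}$. So, with probability tending to one, $\Omega_T$ holds and this inequality is true for all $g\in G_T$ and all $\ell$. On that event, \eqref{outcome} gives for every $f\in\mathcal C_T$
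\begin{equation}\label{maxnorm}
\max_\ell\|h_\ell-h^0_\ell\|_1\le\|f-g\|_1+\gamma^{-1}d_{1,T}(g,f^0)\lesssim M'_Tr .
\end{equation}
At most $L_T+s_0\le2L_T$ of these norms are non zero, so their sum is $\lesssim M'_TL_Tr$. Finally, with $f'=(\nu^0,h_1,\dots,h_K)$, \eqref{lipschitz} and \eqref{outcome} give
\[
|\nu-\nu^0|=d_{1,T}(f,f')\le d_{1,T}(f,f^0)+C_1\sum_\ell\|h_\ell-h^0_\ell\|_1\lesssim M'_TL_Tr .
\]
Since $M'_T\to\infty$ is arbitrary, the theorem follows.
\end{proof}

We now specialize to the setting of \cite{RRS}. For any $M'_T\to\infty$, put
\[
b^*_T=s_0^2T\e_T^2\log(\log T+s_0)+s_0\log K,\qquad
v_T=M'_T\sqrt{\log T}\Big((s_0+\sqrt{L_T})\e_T+\sqrt{\frac{s_0\log K}T}\Big).
\]
The assumptions of \cite{RRS} include
\begin{equation}\label{RRSsetting}
T\e_T^2\gtrsim(\log T)^3,\quad s_0\le L_T\lesssim\log T,\quad v_T=o(1),\quad\text{(ii) and (iii) with }b_T=b_T^* .
\end{equation}
The prior mass bound used in their proof is (i) with $b_T=b_T^*$. In their statement it is printed factor by factor, with constants $\kappa,C_s,M_\infty$ and for all $\ell\in S_0$:
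\begin{equation}\label{printed}
\begin{split}
\Pi_S(S=S_0)&\gtrsim K^{-C_ss_0},\\
\Pi_h\big(\|h-h^0_\ell\|_2\le\e_T,\ \|h\|_\infty\le M_\infty\big)&\gtrsim e^{-\kappa s_0T\e_T^2\log(\log T+s_0)}K^{-C_ss_0}.
\end{split}
\end{equation}

\begin{corollary}\label{cor:RRS}
Assume Hypotheses \ref{H1}--\ref{H3}, and let $\Pi$ be a model selection prior satisfying \eqref{RRSsetting}. Suppose either that (i) holds with $b_T=b_T^*$, or that \eqref{printed} holds and
\begin{equation}\label{compat}
\frac{M_Tb^*_T}{b^*_T+s_0^2\log K}\to\infty .
\end{equation}
Then the posterior contracts at rate $v_T$ in $d_{1,T}$. In $L_1$ it contracts at rate $v_T\log T$, and also at rate $(\log T)^3\big(\e_T+\sqrt{(\log K)/T}\big)$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:RRS}]
In the first case take $b_T=b_T^*$. In the second take $b_T=b^*_T+s_0^2\log K$. Multiplying the bounds in \eqref{printed} then gives (i), while (ii) and (iii) hold with $M_T$ replaced by the ratio in \eqref{compat}. In both cases $s_0\le L_T\lesssim\log T$ gives
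\[
M'_Tr_T\lesssim v_T,\qquad L_Tr_T\lesssim(\log T)^2\sqrt{\log\log T}\,\big(\e_T+\sqrt{(\log K)/T}\big).
\]
Theorems \ref{th:d1T} and \ref{th:L1} apply.
\end{proof}

\begin{remark}
The rate $v_T\log T$ is smaller than \eqref{oldrate}. The last rate implies the second assertion of the $L_1$ theorem of \cite{RRS}, namely the rate $(\log T)^q(1+\log K)(\e_T+\sqrt{(\log K)/T})$ when $L_T\lesssim\log\log T$. The additional restrictions that \cite{RRS} place on $\log K$ and on $L_T/\log T$ are not needed.
\end{remark}

\begin{remark}
Condition \eqref{compat} is automatic if $s_0$ is bounded, more generally if $s_0=o(M_T)$, and also if $\log K\lesssim T\e_T^2$. It accounts for the fact that the product of the bounds in \eqref{printed} has $s_0^2\log K$ in the exponent, where $b_T^*$ has $s_0\log K$. Proposition \ref{prop:counter} shows that it cannot be omitted.
\end{remark}

\section{An example of prior model}

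Theorem \ref{th:L1} allows the sparsity to grow like a power of $T$. To illustrate this, fix $s_0\le L_T\le K$, draw $|S|$ uniformly from $\{0,\dots,L_T\}$, and draw $S$ uniformly given its size. Given $0<\beta\le1$, let $\Pi_h$ be the law of a histogram on $I=\lceil(T/\log T)^{1/(2\beta+1)}\rceil$ equal bins, whose bin masses are uniform on $\{w\in\mathbb R_+^I:\sum_iw_i<1\}$.

\begin{corollary}\label{cor:histo}
Assume Hypotheses \ref{H1}--\ref{H3}. Suppose that the $h^0_\ell$, $\ell\in S_0$, lie in a fixed $\beta$-H\"older ball on $(0,A]$ and have integrals bounded away from $1$. If
\[
u_T=(s_0+\sqrt{L_T})\Big(\frac{\log T}T\Big)^{\beta/(2\beta+1)}+\sqrt{\frac{L_T\log K}T}=o(1),
\]
then the posterior contracts in $L_1$ at rate $M'_TL_Tu_T$ for every $M'_T\to\infty$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:histo}]
Take $\e_T=C(\log T/T)^{\beta/(2\beta+1)}$, with $C$ large enough that $3I\log T\le T\e_T^2$, and $b_T=s_0^2T\e_T^2+s_0\log K$. Then $r_T\asymp u_T$, and $L_T\le T$.

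The histograms whose bin masses exceed those of $h^0_\ell$ by between $0$ and $T^{-2}$ have prior probability at least $T^{-2I}$. They lie within $O(I^{-\beta})$ of $h^0_\ell$ in $L_2$, hence within $\e_T$ if $C$ is large. Together with $\Pi_S(S=S_0)\ge K^{-s_0}/(L_T+1)$, this gives (i).

Let $\mathcal H_T$ be the set of all histograms charged by $\Pi_h$. Rounding the masses to multiples of $T^{-2}$ covers it by $(T^2+1)^I$ balls of radius $IT^{-2}\le\e_T/\sqrt{L_T}$, which gives (ii). Condition (iii) is trivial.
\end{proof}

\section{Discussion}

The proof in \cite{RRS} follows that of Donnet, Rivoirard and Rousseau \cite{donnet}. It builds tests on shells of $d_{1,T}$, couples $N$ with independent blocks of length of order $\log T+\log K$, and proves a law of large numbers uniform over the components. It then bounds from below, by changes of measure, the probability that a whole set of components is silent or has a single event. The background rate, the inactive interactions and the active ones are treated in turn. Here the identity \eqref{identity} replaces the tests and the shells, and Lemma \ref{lem:childless} replaces the remaining steps.

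Several ingredients are borrowed. The scheme of prior mass, sieve and entropy is that of \cite{ghosal}. The sign of $\lambda(g)-\lambda^0$ underlies the tests of \cite{donnet}, and the reduction of an $L_1$ distance to finitely many signs goes back to Yatracos \cite{yatracos}. Integrating an exponential inequality against the prior is the PAC-Bayesian device \cite{catoni}. Reading $\|h_\ell-h^0_\ell\|_1$ off a window with a single event is done in \cite{donnet,RRS}. Extracting an independent simple component from a random variable is familiar from local limit theorems \cite{mcdonald}, and counting favourable blocks is in the spirit of the small ball method \cite{mendelson}. We are not aware of an earlier use of childless immigrants to compare the two losses.

For quadratic losses, the analogous comparison is a lower bound on a Gram matrix. In fixed dimension, Hansen, Reynaud-Bouret and Rivoirard \cite{hansen} obtain one by a change of measure to a Poisson process. More recent bounds assume positive semidefiniteness of the off-diagonal covariance \cite{baars}, or exponential kernels and weak interactions \cite{linkerhagner}.

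By \eqref{maxnorm}, each interaction function is recovered at the rate $r_T$ itself, and the factor $L_T$ comes only from summing over $\ell$. Some such factor is unavoidable in a comparison of the two losses. Take $A=1$ and independent Poisson components of rate $1$, and let $\nu=1/2$ and $h_\ell=(2L)^{-1}\1_{(0,1]}$ for $L$ indices. Then $\|f-f^0\|_1=1$, while $\E\,d_{1,T}(f,f^0)\le1/(2\sqrt L)$. We have not tried to optimize the power of $L_T$.

\section{Appendix}

Section \ref{sec:childless} completes the proof of Theorem \ref{th:L1}. Section \ref{sec:counter} is not used in any proof above.

\subsection{Childless immigrants}\label{sec:childless}

\begin{lemma}\label{lem:childless}
Under Hypotheses \ref{H1} and \ref{H3} there is $\gamma>0$, depending only on $A,R_\infty,c_0,c_1$, such that for all $T\ge2A$, $f\in\mathcal F$ and $\ell\in[K]$,
\[
\Pz\big(d_{1,T}(f,f^0)<\gamma\|h_\ell-h^0_\ell\|_1\big)\le e^{-\gamma T}.
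\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:childless}]
In the cluster representation, let $P$ be the process of immigrants of type $\ell$ that have no children, and let $N'$ be $N$ with these points deleted. The immigrants, marked by their independent clusters, form a Poisson process. Hence $P$ is a Poisson process independent of $N'$, with rate
\[
\alpha=\nu^0_\ell\exp\Big(-\sum_j\rho^0_{\ell j}\Big)\in[c_0e^{-R_\infty},c_1].
\]
Let $\varphi=h_\ell-h^0_\ell$, $n=\lfloor T/(2A)\rfloor$ and $I_m=[2A(m-1),2Am)$ for $1\le m\le n$. Let $\mathcal A_m$ be the $\sigma$-field generated by all of $N'$ and by the points of $P$ before time $2Am$. For $t\in I_m$,
\[
\lambda_t(f)-\lambda^0_t=Y_t+\sum_{u\in P\cap I_m}\varphi(t-u),
\]
where $(Y_t)_{t\in I_m}$ is $\mathcal A_{m-1}$-measurable and $P\cap I_m$ is independent of $\mathcal A_{m-1}$. Let $\xi_m$ be the indicator of $\int_{I_m}|\lambda(f)-\lambda^0|\,dt\ge\|\varphi\|_1/2$, which is $\mathcal A_m$-measurable. There are two cases.
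\begin{itemize}
\item If $\int_{I_m}|Y|\,dt\ge\|\varphi\|_1/2$, then $\xi_m=1$ whenever $P$ has no point in $I_m$. This has probability $e^{-2A\alpha}$.
\item Otherwise, $\xi_m=1$ whenever $P$ has exactly one point $u$ in $I_m$ and $u$ lies in the first half. Indeed $\varphi(\cdot-u)$ is then supported in $I_m$, and the triangle inequality applies. This has probability $A\alpha e^{-2A\alpha}$.
\end{itemize}
In both cases $\Pz(\xi_m=1\,|\,\mathcal A_{m-1})\ge p:=e^{-2Ac_1}\min(1,Ac_0e^{-R_\infty})$. Therefore $\E[e^{-\xi_m}\,|\,\mathcal A_{m-1}]\le1-p(1-e^{-1})\le e^{-p/2}$, and Markov's inequality gives
\[
\Pz\Big(\sum_m\xi_m\le np/4\Big)\le e^{-np/4}.
\]
Outside this event, $T\,d_{1,T}(f,f^0)\ge np\|\varphi\|_1/8$. Since $n\ge T/(4A)$, we may take $\gamma=p/(32A)$.
\end{proof}

\subsection{Condition \eqref{compat} cannot be omitted}\label{sec:counter}

\begin{proposition}\label{prop:counter}
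There are parameters satisfying Hypotheses \ref{H1}--\ref{H3} and a model selection prior satisfying \eqref{RRSsetting} and \eqref{printed}, with
\[
s_0=\lfloor\log\log T\rfloor,\qquad L_T=s_0+1,\qquad\log K\sim T^{1/10},\qquad T\e_T^2=(\log T)^3,
\]
such that $\Pi(\|f-f^0\|_1\ge1/2\,|\,N)\to1$ in probability.
\end{proposition}

With these values and $M'_T=\log T$, all the growth conditions of \cite{RRS} hold, and \eqref{oldrate} equals $T^{-7/20+o(1)}$.

\begin{proof}[Proof of Proposition \ref{prop:counter}]
\emph{The example.} Let $A=2$, $s=s_0$, $n=\lceil T\rceil$, $T\tau^2=s\log K$ and $Q=sT\tau^2=s^2\log K$. Choose disjoint sets of components $\{k\}$, $S_0=\{1,\dots,s\}$, $\{1',\dots,s'\}$ and $J$, with $|J|=n$. All background rates equal $1$, and the only non zero interactions are
\[
h^0_{\ell k}=\tau\1_{(1,2]},\qquad h^0_{\ell\ell'}=\tfrac12\1_{(0,1]},\qquad\ell\in S_0 .
\]
Then $(\rho^0)^2=0$, and the hypotheses hold with $c=3/4$ and $R_1=R_\infty=1$.

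Let $\Pi_S$ give mass $K^{-s^{3/2}}$ to $S_1=\{1',\dots,s'\}\cup J$ and the rest to $S_0$. Let $\Pi_h$ have the three atoms
\[
h^{(1)}=\tau\1_{(1,2]},\qquad h^{(2)}=\tfrac{3\tau}{20}\1_{(0,1]},\qquad h^{(3)}=\tfrac1{2n}\1_{(0,1]},
\]
with masses $K^{-s}$, $1/n$ and the rest. Let $\mathcal H_T$ consist of $0$ and these atoms. Since $b_T^*\sim s\log K$, conditions \eqref{RRSsetting} and \eqref{printed} hold with $M_T=\sqrt s/2$. Every atom has integral at least $1/(2n)$, so $S=S_1$ implies $\|f-f^0\|_1\ge1/2$. It remains to show that $\Pi(S=S_1\,|\,N)\to1$.

\medskip\noindent\emph{Expansion of the likelihood.}
Let $x_t\in\mathbb R^{3s+2}$ have coordinates $1$, $n^{-1/2}\sum_{j\in J}(N^j[t-1,t)-1)$ and, for each $\ell\in S_0$, the triple
\[
\big(N^\ell[t-2,t-1)-1,\ \ N^\ell[t-1,t)-1,\ \ N^{\ell'}[t-1,t)-\tfrac32\big).
\]
Given the Poisson process $N^\ell$, the count $N^{\ell'}[t-1,t)$ is Poisson with mean $1+\frac12\int(1-|t-1-u|)_+dN^\ell_u$. It follows that $\Gamma=\E\,x_tx_t^\top$ is block diagonal, with blocks $1$, $1$ and $s$ copies of
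\[
\begin{pmatrix}1&0&1/4\\0&1&1/4\\1/4&1/4&5/3\end{pmatrix}.
\]
Its eigenvalues lie in $[3/4,13/6]$. Let $\Lambda(\vartheta)=\log\Lik(\lambda^0+\vartheta\cdot x)$, and consider the ball $|\vartheta|\le2\tau\sqrt s$.

The supremum of each coordinate of $x$ over a unit interval has bounded fourth moment; for the second coordinate this is Doob's inequality. So $\sup_{0\le t\le T}|x_t|=O_P(\sqrt s\,T^{1/4})$. As $\tau=T^{-9/20+o(1)}$, both $\lambda^0_t-1$ and $\vartheta\cdot x_t$ are $o_P(1)$, uniformly in $t$ and on the ball. Taylor's formula gives
\[
\Lambda(\vartheta)=\vartheta\cdot\int_0^T\frac{x_t}{\lambda^0_t}\,(dN^k_t-\lambda^0_t\,dt)-\frac{1+o_P(1)}2\int_0^T(\vartheta\cdot x_t)^2\,dN^k_t .
\]
The martingale has mean squared norm $O(sT)$, so the first term is $O_P(\sqrt{sQ})=o_P(Q)$. Each entry of $T^{-1}\int_0^Tx_tx_t^\top dN^k_t$ has mean within $O(s\tau)$ of the entry of $\Gamma$. Its variance is $O(1/T)$, because $(x,N^k)$ has a finite range of dependence and bounded moments. Hence this matrix is within $o_P(1)$ of $\Gamma$ in operator norm, and uniformly on the ball
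\[
\Lambda(\vartheta)=-\tfrac T2\,\vartheta^\top\Gamma\vartheta+o_P(Q).
\]
On the boundary of the ball, $\Lambda\le-\frac32Q+o_P(Q)$. Since $\Lambda$ is concave and $\Lambda(0)=0$, the same bound holds outside the ball wherever $\Lambda$ is defined.

\medskip\noindent\emph{Comparison of the two models.}
Suppose that $S=S_0$ and that exactly $j$ of the $h_\ell$ equal $h^{(1)}$. Then $\lambda(f)=\lambda^0+\vartheta\cdot x$, where $s-j$ triples of $\vartheta$ have the form $(-\tau,*,0)$. Thus $\vartheta^\top\Gamma\vartheta\ge(s-j)\tau^2$. Such a choice of atoms has prior mass at most $K^{-sj}=e^{-jT\tau^2}$. Summing over the $3^s$ choices,
\[
\int_{S=S_0}\Lik(\lambda(f))\,d\Pi\le e^{-Q/2+o_P(Q)} .
\]
Now take $S=S_1$, with $h_{\ell'}=h^{(2)}$ for all $\ell$ and $h_j=h^{(3)}$ for all $j\in J$. Then $\lambda(f)=\lambda^0+\vartheta\cdot x$, where all triples equal $(-\tau,0,3\tau/20)$, the second coordinate is $1/(2\sqrt n)$, and the first is $\nu-\frac12-\frac{31}{40}s\tau$. Restrict $\nu$ so that the first coordinate is at most $T^{-1/2}$ in absolute value. These parameters have prior mass $\gtrsim K^{-s^{3/2}}n^{-s}T^{-1/2}=e^{-o(Q)}$. They lie in the ball and satisfy
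\[
T\vartheta^\top\Gamma\vartheta=\Big(1-\frac3{40}+\frac3{80}\Big)Q+O(1)=\frac{77}{80}\,Q+O(1).
\]
Hence $\int_{S=S_1}\Lik(\lambda(f))\,d\Pi\ge e^{-77Q/160+o_P(Q)}$. Since $77/160<1/2$, we get $\Pi(S=S_1\,|\,N)\to1$ in probability.
\end{proof}

\end{document}
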